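\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}
\numberwithin{equation}{section}

\newcommand\Co{\mathbb C}
\newcommand\proj{\mathbb P}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title[Siegel curvature along directions of small rank]{Siegel curvature of the moduli space of curves along directions of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a tangent vector to $M_g$ at a curve $X$, of rank $r<g/3-3$. We prove that the holomorphic sectional curvature of the Siegel metric of $M_g$ along $\xi$ is strictly smaller than that of $A_g$, unless $X$ has gonality at most four or is a double cover of a curve of genus at most $r/2+1$. Both exceptions are necessary. The bound on the rank is optimal up to an additive constant, as we show by means of cyclic triple covers. These also give equality of the two curvatures on curves of arbitrarily large Clifford index.
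\end{abstract}

\maketitle

\section{Introduction}

Away from the hyperelliptic locus, the period map immerses the moduli space of curves $M_g$ in the moduli space $A_g$ of principally polarized abelian varieties. The locally symmetric metric of $A_g$ therefore induces a metric on this part of $M_g$, the Siegel metric. Its holomorphic sectional curvature $H(\xi)$ along a vector $\xi\in H^1(X,T_X)$ is at most the holomorphic sectional curvature $\tilde H(\xi)$ of $A_g$. The non zero vectors for which equality holds are called \emph{asymptotic}. A basic invariant of $\xi$ is its \emph{rank}, that is, the rank of the cup product $\xi:H^0(K_X)\to H^1(\mathcal O_X)$.

Colombo and Frediani \cite{cf}, using the second fundamental form computed in \cite{cpt}, expressed the curvature along a Schiffer variation $\xi_P$, which has rank one, through the second Gaussian map. They deduced that $H(\xi_P)<\tilde H(\xi_P)=-1$ if $g\geq5$ and $X$ is neither hyperelliptic nor trigonal, while equality holds at the ramification points of a $g^1_3$. Colombo, Frediani and Pirola \cite{cfp} extended the strict inequality to all vectors of rank smaller than the Clifford index $\Cliff(X)$, and to some of rank $\Cliff(X)$. They also studied ranks one and two in detail, found asymptotic vectors of rank two on bielliptic curves, and asked for further examples. Higher Schiffer variations at one point are treated in \cite{f} and \cite{la}. A related problem is that of totally geodesic and special subvarieties in the Jacobian locus, for which see \cite{cfg}, \cite{fp} and the recent preprint \cite{ch}. Here we consider single tangent vectors at individual curves.

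Our aim is to show that the range of ranks in which the inequality is strict grows linearly with the genus, even when the Clifford index stays bounded. Call a curve \emph{$r$-exceptional} if it has gonality at most $4$ or is a double cover of a curve of genus at most $r/2+1$. We prove (Theorem \ref{main}) that \emph{if $\xi\neq0$ has rank $r<g/3-3$ and $X$ is not $r$-exceptional, then}
$$H(\xi)<\tilde H(\xi).$$
No generality is assumed on $X$ or on $\xi$. For instance, the result applies to every curve of gonality at least $5$ without involutions. By comparison, the condition $r<\Cliff(X)$ means $r\leq2$ on a pentagonal curve of large genus, and allows ranks of order $\sqrt g$ on a smooth plane curve. It remains the better one when $\Cliff(X)>g/3-3$.

It is natural to hope that on a curve of large gonality the inequality is strict in every direction. This is false. For every curve $B$ of genus $h\geq1$ and every $g\geq 27h+11$ we construct a triple cover of $B$, of genus $g$ and gonality $3\gon(B)$, with an asymptotic vector of rank $r\leq (g+4)/3+h$. This curve is not $r$-exceptional (Theorem \ref{triple}). Taking $h=1$, we see that for $g\geq38$ the first rank at which the strict inequality fails on a non exceptional curve lies between $g/3-3$ and $g/3+7/3$. We do not determine its exact value. We also show that the numbers $4$ and $r/2+1$ in the definition of exceptional curves cannot be lowered (Proposition \ref{exceptions}).

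Two ideas are taken from \cite{cfp}: a line subbundle of the extension defined by $\xi$ gives a divisor supporting $\xi$, and the second fundamental form can then be computed by residues. The use of extensions to prove quadratic normality is due to Green and Lazarsfeld \cite{gl}. Above the Clifford index the supporting divisor may move, and its residual series need not be very ample. We deal with this by reading the asymptotic condition as the existence of meromorphic functions with prescribed principal parts. These functions lead to a linear series of dimension $n$ and degree at most $4n$, to which Castelnuovo's bound applies.

Section 2 recalls the second fundamental form and gives the residue identity satisfied by an asymptotic vector. Section 3 collects the facts on linear series and rank two bundles that we need. In Section 4 we prove the strict inequality, and in Section 5 we construct the examples.

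\section{The second fundamental form}

Let $X$ be a smooth complex projective non hyperelliptic curve of genus $g\geq4$, with canonical bundle $K$ and tangent bundle $T$. We write $M_P$ for the multiplicity of a divisor $M$ at $P$, and we view $H^0(M)$ as a space of meromorphic functions. By Serre duality, $\xi\in H^1(T)$ is a linear form on $H^0(2K)$. Its rank is that of the bilinear form $\xi(\omega\omega')$ on $H^0(K)$.

The conormal space of $M_g$ in $A_g$ at $X$, in the orbifold sense, is the kernel $I_2$ of the surjection $S^2H^0(K)\to H^0(2K)$. The second fundamental form is a map $\rho:I_2\to S^2H^0(2K)$. If $\{Q_i\}$ is an orthonormal basis of $I_2$, the Gauss equation (cf. \cite[\S3]{cf}) reads
\begin{equation}\label{gauss}
H(\xi)=\tilde H(\xi)-\frac1{|\xi|^4}\sum_i|\rho(Q_i)(\xi,\xi)|^2 .
\end{equation}
So $\xi\neq0$ is asymptotic if and only if $\rho(Q)(\xi,\xi)=0$ for all $Q\in I_2$.

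Let $\theta$ be a Dolbeault representative of $\xi$. For $\omega\in H^0(K)$ choose a smooth function $F_\omega$ such that $\theta\omega-\bar\partial F_\omega$ is harmonic.

\begin{TEO}[{\cite[Thm.~2.1]{cpt}, see also \cite[\S4]{cfp}}]\label{cpt}
If $Q=\sum a_{ij}\omega_i\otimes\omega_j\in I_2$, then, up to a non zero constant,
$$\rho(Q)(\xi)=\sum a_{ij}\,\omega_i\,\partial F_{\omega_j}\in H^0(2K).$$
\end{TEO}

We say that $\xi$ is \emph{supported} on an effective divisor $D$ if its image in $H^1(T(D))$ is zero. In this case we can take
\begin{equation}\label{theta}
\theta=\sum_{P\in D}v_P\,\bar\partial\chi_P .
\end{equation}
Here $v_P$ is a meromorphic vector field near $P$, with a pole of order at most $D_P$ at $P$, and the $\chi_P$ are bump functions with small disjoint supports, equal to $1$ near $P$. The next lemma is a variant of the residue formula of \cite[\S4]{cfp}.

\begin{LEM}\label{residue}
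Let $\xi$ be asymptotic and represented by \eqref{theta}. Then there is a linear form $\nu$ on $H^0(2K)$ such that
\begin{equation}\label{res}
\sum_{P\in D}\Res_P\,(v_P\omega)\,d(v_Pw)=\nu(\omega w)
\end{equation}
for all $\omega\in H^0(K)$ and $w\in H^0(K-D)$.
\end{LEM}

\begin{proof}
By Stokes' theorem the bilinear form
$$\Phi(\omega,\omega')=\int_X\theta\omega\wedge\partial F_{\omega'}=\int_X\bar\partial F_\omega\wedge\partial F_{\omega'}$$
is symmetric. By Theorem \ref{cpt} it vanishes on $I_2$, so it is a linear function of $\omega\omega'\in H^0(2K)$. For $w\in H^0(K-D)$ the functions $v_Pw$ are holomorphic, and we can take $F_w=\sum\chi_P\,v_Pw$. Hence
$$\Phi(\omega,w)=\sum_P\frac12\int\bar\partial(\chi_P^2)\wedge(v_P\omega)\,d(v_Pw)+\sum_P\int (v_P\omega)(v_Pw)\,\bar\partial\chi_P\wedge\partial\chi_P .$$
The first sum is $-\pi i$ times the left hand side of \eqref{res}. The second is a linear function of $\omega w$.
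\end{proof}

\section{Linear series of small Clifford index}

In this section $r$ is a positive integer and we assume that
\begin{equation}\label{hyp}
g\geq3r+10\quad\text{and $X$ is not $r$-exceptional.}
\end{equation}
For a divisor or line bundle $M$ set
$$c(M)=\deg M-2h^0(M)+2=g+1-h^0(M)-h^0(K-M)=c(K-M).$$
We call a divisor $M$ \emph{small} if it is effective, $\deg M\leq g-1$ and $c(M)\leq r$.

We recall two facts of Castelnuovo theory \cite[Ch.~III]{acgh}. Let $|A|$ be a series of dimension $N$ which maps $X$ birationally onto its image, and let $\Gamma$ be a general divisor of its moving part. The monodromy on $\Gamma$ is the full symmetric group. Hence, if $H^0(M)|_\Gamma$ has dimension $b\geq1$, any $b$ points of $\Gamma$ impose independent conditions on $H^0(M)$. Likewise any $N$ points do so on $H^0(A)$. Taking products of sections gives
\begin{equation}\label{uniform}
\dim\big(H^0(A)\cdot H^0(M)\big)\big|_\Gamma\geq\min(\deg\Gamma,\,N+b-1).
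\end{equation}
The second fact is Castelnuovo's bound,
\begin{equation}\label{castelnuovo}
g\leq\sum_{j\geq1}\max\big(0,\,\deg\Gamma-1-j(N-1)\big).
\end{equation}

The first lemma combines \eqref{uniform} with the classical tangent space argument for Martens' theorem (cf. \cite[Ch.~IV]{acgh}).

\begin{LEM}\label{small}
Every small divisor $M$ satisfies $\deg M\leq3c(M)$. The small divisors of any given degree form a family of dimension at most $r$.
\end{LEM}

\begin{proof}
Put $d=\deg M$, $a=\dim|M|$, $c=d-2a$, $A=K-M$ and $N=\dim|A|=a+g-1-d$. Since $2N+c=\deg A\geq g-1$, we have $N>r\geq c$, so $\deg A<3N$. Thus $|A|$ maps $X$ onto its image with degree $1$ or $2$. In the second case the normalization of the image carries a series of dimension $N$ and degree at most $N+c/2<2N$. This series is non special by Clifford's theorem, so that curve has genus at most $c/2$, against \eqref{hyp}. Hence $|A|$ is birational.

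Let $\Gamma$ be as above and let $\epsilon=h^0(M-\Gamma)$. If $\epsilon>0$, then $a\geq N+\epsilon-1$, which forces $\epsilon=1$ and $d=g-1$. Let $U=H^0(A)\cdot H^0(M)\subset H^0(K)$. As $\Gamma$ moves, $\dim U|_\Gamma<\deg\Gamma$, so \eqref{uniform} gives $\dim U|_\Gamma\geq N+a-\epsilon$. The kernel of $U\to U|_\Gamma$ has dimension at least $a+1$. Therefore
$$g\geq\dim U\geq h^0(A)+2a-\epsilon=g-d+3a-\epsilon .$$
It follows that $a\leq c+\epsilon$ and $d\leq3c+2\epsilon<g-1$. So $\epsilon=0$ and $d\leq3c$.

By \cite[Ch.~IV, Lemma 1.5]{acgh}, the tangent space at $M$ to the scheme of divisors of degree $d$ with $h^0\geq a+1$ is the annihilator of the image of $U$ in $H^0(K|_M)$. This image has dimension $\dim U-h^0(A)\geq2a$. So the tangent space has dimension at most $d-2a\leq r$.
\end{proof}

\begin{LEM}\label{bundle}
Let $E$ be a rank two bundle with $\det E=K$ and $h^0(E)\geq g+1-r$. Then $E$ has a line subbundle $A$ with $\deg A\geq g$ and $c(A)\leq g+1-h^0(E)$.
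\end{LEM}

\begin{proof}
By Lemma \ref{small}, a general effective divisor of degree $r+1$ is contained in no small divisor. Since $h^0(E)>2(r+1)$, some non zero section of $E$ vanishes on it. The zero divisor $A$ of this section is not small, and it defines a line subbundle of $E$. From $h^0(E)\leq h^0(A)+h^0(K-A)$ we get $c(A)\leq g+1-h^0(E)\leq r$. Hence $\deg A\geq g$.
\end{proof}

We apply this as in \cite{gl}.

\begin{LEM}\label{functional}
Let $M$ be small, and let $\nu$ be a linear form on $H^0(2K-2M)$ vanishing on all products of two sections of $K-M$. Then there is a divisor $G\geq0$ such that $M+G$ is small, $c(M+G)\leq c(M)$, and $\nu$ vanishes on $H^0(2K-2M-G)$.
\end{LEM}

\begin{proof}
By Serre duality $\nu$ is the class of an extension
$$0\to\mathcal O(M)\to E\to K(-M)\to0$$
whose coboundary map on global sections is zero. So $h^0(E)=g+1-c(M)$. The subbundle $A$ of Lemma \ref{bundle} has degree larger than $\deg M$, so it maps non trivially to $K(-M)$, with image $K(-M-G)$ for some $G\geq0$. Then $\deg(M+G)\leq g-2$ and $c(M+G)=c(A)\leq c(M)$. The extension splits when pulled back to $K(-M-G)$, which is the last assertion.
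\end{proof}

Let $\Sigma$ be a small divisor with $n=\dim|\Sigma|\geq1$. We denote by $\Lambda\leq\Sigma$ the polar divisor of a general function in $H^0(\Sigma)$. Let $\pi:X\to B$ be the map onto the normalization of the image of $X$ under $|\Sigma|$, let $e$ be its degree, and let $h$ be the genus of $B$. Then $\Lambda=\pi^*\bar\Lambda$ and $H^0(\Sigma)=H^0(B,\bar\Lambda)$ for an effective divisor $\bar\Lambda$ on $B$. Writing $\deg\bar\Lambda=n+\gamma$, with $\gamma\geq0$, we have
\begin{equation}\label{degrees}
e(n+\gamma)=\deg\Lambda\leq\deg\Sigma\leq2n+r .
\end{equation}

\begin{LEM}\label{dense}
If $\deg\Lambda\leq4n$, then $e=3$ and $1\leq h=\gamma\leq n/3$. In particular, $2n<r$ whenever $e\neq3$.
\end{LEM}

\begin{proof}
Assume $\deg\Lambda\leq4n$. If $e\geq4$, then $e=4$ and $\gamma=0$. So $B$ is rational, against \eqref{hyp}.

If $e=2$, then $\deg\bar\Lambda\leq2n$, and $\gamma\leq r/2$ by \eqref{degrees}. If $\bar\Lambda$ is non special, then $h=\gamma$. If it is special, equality holds in Clifford's theorem. Then either $\bar\Lambda$ is canonical and $h=\gamma+1$, or $B$ is hyperelliptic and $\gon(X)\leq4$. All these cases contradict \eqref{hyp}.

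If $e=1$, then $n\geq2$. Since $\Lambda$ is small, Lemma \ref{small} gives $\deg\Lambda\geq3n$. Apply \eqref{castelnuovo} to $|\Lambda|$. The first three terms add up to $3c(\Lambda)+3$, and the others add up to at most $3+2+1$. So $g\leq3r+9$, a contradiction.

Thus $e=3$ and $\gamma\leq n/3$. By Clifford's theorem $\bar\Lambda$ is non special, so $h=\gamma$, and $h\geq1$ by \eqref{hyp}. The last assertion follows, since for $e\neq3$ we must have $4n<\deg\Lambda\leq2n+r$.
\end{proof}

\section{Rank and holomorphic sectional curvature}

Until the end of the proof of Theorem \ref{main} we suppose that $\xi$ is an asymptotic vector of rank $r$ and that \eqref{hyp} holds. We shall reach a contradiction.

The class $\xi$ defines an extension $0\to\mathcal O\to E\to K\to0$ with $h^0(E)=g+1-r$. It is supported on a divisor $D$ if and only if the inclusion $K(-D)\subset K$ lifts to $E$. The subbundle given by Lemma \ref{bundle} maps non trivially to $K$, with image $K(-D)$, say. So $\xi$ is supported on the small divisor $D$, and $D\neq0$ because $\xi\neq0$. Since $\deg(K-D)>\deg D$, no line bundle of degree larger than $\deg(K-D)$ maps non trivially to $E$. Hence $\xi$ is supported on no proper subdivisor of $D$, and in \eqref{theta} each $v_P$ has a pole of order exactly $D_P$.

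Let $\nu$ be as in Lemma \ref{residue}. The left hand side of \eqref{res} is zero when both $\omega$ and $w$ lie in $H^0(K-D)$. By Lemma \ref{functional} there is a divisor $S\geq0$ such that
$$\Sigma=D+S\ \text{ is small},\qquad c(\Sigma)\leq c(D),\qquad \nu=0\ \text{ on }H^0(2K-2D-S).$$
We choose $S$ of maximal degree with these properties, and we put
$$L=K-\Sigma,\qquad n=\dim|\Sigma|,\qquad n_0=\dim|D|.$$
By Lemma \ref{small}, $\deg\Sigma\leq3r$. The inequality $c(\Sigma)\leq c(D)$ means that
\begin{equation}\label{S}
\deg S\leq2(n-n_0).
\end{equation}

\begin{LEM}\label{L}
If $G>0$ and $\deg(\Sigma+G)\leq g-1$, then
$$h^0(L)-h^0(L-G)>\tfrac12\deg G.$$
Moreover $L$ is very ample and $S^2H^0(L)\to H^0(2L)$ is surjective.
\end{LEM}

\begin{proof}
By maximality $c(L-G)=c(\Sigma+G)>c(\Sigma)=c(L)$, which is the stated inequality. For $\deg G=2$ it says that $L$ is very ample. Finally, apply Lemma \ref{functional} with $M=\Sigma$ to a linear form vanishing on the image of $S^2H^0(L)$. By maximality the resulting divisor $G$ is zero, so the form is zero.
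\end{proof}

\subsection{Functions with prescribed principal parts}

At a point $P$ of $\Sigma$ we use the following notation, in which the dependence on $P$ is understood. Put $m=D_P$ and $s=S_P$. If $m>0$, choose a coordinate $z$ centred at $P$ such that $v_P=z^{-m}\partial/\partial z$. This is possible because the $1$-form dual to $v_P$ has a zero of order $m$. If $m=0$, choose any coordinate centred at $P$.

Since $\nu$ factors through restriction to $2D+S$, there are germs $\beta$, with a pole of order at most $s$ at $P$, such that
$$\nu(\Psi)=\sum_{P\in\Sigma}\Res_P\,z^{-2m}\beta\,\frac{\Psi}{dz},\qquad\Psi\in H^0(2K).$$
Let $t$ be the maximum of $1$ and the order of the pole of $\beta$, and let $\alpha=\Res_P\beta\,dz$. Thus $t\leq s$ if $s\geq1$. If $\beta$ is holomorphic, and in particular if $s=0$, then $t=1$ and $\alpha=0$.

Write $w\in H^0(K-D)$ near $P$ as $w=z^m\varphi\,dz$. Then \eqref{res} becomes
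$$\sum_{P\in\Sigma}\Res_P\,z^{-m}(\varphi'-\beta\varphi)\,\omega=0\qquad\text{for all }\omega\in H^0(K).$$
By Serre duality there is a function $k_w\in H^0(\Sigma)$, unique up to an additive constant, such that at each point of $\Sigma$
\begin{equation}\label{kw}
k_w=z^{-m}(\varphi'-\beta\varphi)+\text{a holomorphic germ}.
\end{equation}
If $w\in H^0(L)$, then $\beta\varphi$ is holomorphic, so $k_w\in H^0(D)$.

We shall repeatedly use two remarks on orders at $P$. Both follow by looking at leading terms.
\begin{itemize}
\item[(A)] If $\varphi$ has order $i$, then $z^{-m}(\varphi'-\beta\varphi)$ has order at least $i-m-t$. Equality holds unless $t=1$ and $i=\alpha$.
\item[(B)] If a germ $k$ has order $-l$, then $z^{2s}(k'+2\beta k)$ has order at least $2s-l-t$. Equality holds unless $t=1$ and $l=2\alpha$.
\end{itemize}
As in Section 3, $\Lambda$ is the polar divisor of a general function in $H^0(\Sigma)$.

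\begin{LEM}\label{poles}
Let $P$ be a point of $\Sigma$.
\begin{enumerate}
\item If $\beta$ has a pole, some function in $H^0(\Sigma)$ has a pole at $P$ of order exactly $m+1$ or $m+t$.
\item If $s\geq1$, then $\Lambda_P\geq m+t-s$. If $s=0$, then $\Lambda_P=m$.
\end{enumerate}
Moreover $n\geq1$.
\end{LEM}

\begin{proof}
(1) Here $s\geq1$. If $P$ is a base point of $|K-D|$, by Riemann--Roch there is a function in $H^0(D+P)\subset H^0(\Sigma)$ with a pole of order $m+1$ at $P$. Otherwise take $w$ with $\varphi(0)\neq0$. Then $k_w$ has a pole of order $m+t$.

(2) If $\beta$ has a pole, use (1) and $t\leq s$. Assume that $\beta$ is holomorphic. Since $L$ is very ample, there are forms $w\in H^0(L)$ for which $\varphi$ has order $s$, and others for which it has order $s+1$. Apply (A) with $i=s$ if $s\geq1$, and with $i=1$ if $s=0$. In the latter case note that $\Lambda_P\leq\Sigma_P=m$.

Finally, if $S=0$, then $\Lambda=D\neq0$ by (2), so $n\geq1$. If $S\neq0$, then $n\geq1$ by \eqref{S}.
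\end{proof}

We can therefore use the notation $\pi,B,e,h,\bar\Lambda,\gamma$ of Section 3. Let $e_P$ be the ramification index of $\pi$ at $P$. The next proposition is the main step. It shows that $\beta$ restricts the poles of all the functions in $H^0(\Sigma)$.

\begin{PROP}\label{key}
For every $k\in H^0(\Sigma)$ and every point $P$ of $\Sigma$, the germ $z^{2s}(k'+2\beta k)$ is holomorphic.
\end{PROP}

\begin{proof}
Let $\tau(k)$ be the collection of the principal parts of these germs. It depends linearly on the principal parts of $k$, since $z^{2s}\beta$ is holomorphic.

For $w_1,w_2\in H^0(L)$ the forms $kw_1$ and $kw_2$ are holomorphic. The residue theorem for $k_{w_1}kw_2+k_{w_2}kw_1$, together with \eqref{kw}, gives
\begin{align*}
0&=\sum_{P\in\Sigma}\Res_P\,k\big((\varphi_1\varphi_2)'-2\beta\varphi_1\varphi_2\big)dz\\
&=-\sum_{P\in\Sigma}\Res_P\,(k'+2\beta k)\varphi_1\varphi_2\,dz .
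\end{align*}
Using the local generators $z^{-2m-2s}\partial/\partial z$ of $T(2\Sigma)$, regard $\tau(k)$ as a collection of principal parts of sections of this bundle. The identity above says that its class in $H^1(T(2\Sigma))=H^0(2L)^*$ vanishes on all products $w_1w_2$. By Lemma \ref{L} the class is zero. So there is a meromorphic section $Y_k$ of $T(2\Sigma)$ with principal parts $\tau(k)$ and no other poles. It is unique, because $\deg T(2\Sigma)<0$. If $\tau(k)\neq0$, the polar divisor $G_k$ of $Y_k$ satisfies
\begin{equation}\label{Gk}
\deg G_k\geq2g-2-2\deg\Sigma .
\end{equation}
Suppose that $\tau$ is not identically zero. We distinguish two cases.

\smallskip
\emph{The case $e\geq2$.} We look for a function $k$ with $\tau(k)\neq0$ and $G_k$ of low degree. Let $b$ be a point of $\bar\Lambda$ and $y$ a coordinate centred at $b$. For $0\leq j\leq\bar\Lambda_b$, let $V_b(j)$ be the span of the collections $\tau(y^{-i})$, $0\leq i\leq j$, taken at the points over $b$. Its dimension $\delta_b(j)$ is zero for $j=0$, and grows by at most one when $j$ grows by one.

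We claim that the elements of $V_b(j)$ have polar divisor at most $2\delta_b(j)\,\pi^*b$. We may assume $\delta_b(j)\geq1$. Fix $P$ over $b$. The integers $e_Pi+t-2s$, $0\leq i\leq j$, form an arithmetic progression with difference $e_P$ and first term at most $1$. By (B), its last term bounds the poles at $P$ of the elements of $V_b(j)$. Again by (B), each positive term, with at most one exception, is the exact order of such a pole. So at most $\delta_b(j)+1$ terms are positive, and the last term is at most $e_P(\delta_b(j)+1)\leq2e_P\delta_b(j)$. This proves the claim.

The principal parts of the functions in $H^0(B,\bar\Lambda)$ have codimension $\gamma$ among all principal parts bounded by $\bar\Lambda$. Hence $\tau(H^0(\Sigma))$ is a non zero subspace of codimension at most $\gamma$ in $\bigoplus_bV_b(\bar\Lambda_b)$. If this sum has dimension at most $\gamma+1$, put $j_b=\bar\Lambda_b$. Otherwise choose $j_b\leq\bar\Lambda_b$ with $\sum\delta_b(j_b)=\gamma+1$. In both cases $\bigoplus_bV_b(j_b)$ contains some $\tau(k)\neq0$, and $\deg G_k\leq2e(\gamma+1)$ by the claim. Now \eqref{Gk} and \eqref{degrees} give
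$$g-1\leq\deg\Sigma+e\gamma+e\leq2r+4+(4-e)(n-1).$$
The last summand is at most $r$. This is clear for $e\geq4$. For $e=3$ we have $n\leq r$ by \eqref{degrees}, and for $e=2$ we have $2n<r$ by Lemma \ref{dense}. So $g\leq3r+5$, against \eqref{hyp}.

\smallskip
\emph{The case $e=1$.} Let $Z$ be the reduced divisor formed by the points of $\Sigma$ with $s=0$. By (B), the $Y_k$ form a subspace of $H^0(T(2\Sigma+\Lambda+Z))$. Its dimension $u$ satisfies $1\leq u\leq n$. A non constant $k\in H^0(Z)$ has $\tau(k)\neq0$, again by (B), so $u\geq\dim|Z|$.

Multiplication by $Y_k$ maps $H^0(L-\Lambda-Z)$ to $H^0(\Sigma)$. The product of two non zero spaces of sections, of dimensions $u$ and $u'$, has dimension at least $u+u'-1$. Therefore
$$h^0(L-\Lambda-Z)\leq n+2-u,$$
and this also holds when the left hand side is zero.

Now let $w\in H^0(L-\Lambda)$, and use Lemma \ref{poles}(2) and (A). At a point with $s\geq1$ the order of $\varphi$ is at least $m+t$, so $k_w$ is holomorphic there. At a point of $Z$ the order of $\varphi$ is at least $m\geq1$. So $k_w$ has at most a simple pole, and it is holomorphic exactly when that order exceeds $m$. Thus $w\mapsto k_w$ is a linear map $H^0(L-\Lambda)\to H^0(Z)/\Co$ with kernel $H^0(L-\Lambda-Z)$. We obtain
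$$h^0(L-\Lambda)\leq n+2-u+\dim|Z|\leq n+2 .$$
On the other hand $|\Lambda|$ is birational and $\deg\Lambda>4n$, so \eqref{uniform} gives $h^0(2\Lambda)\geq(n+1)+(2n-1)=3n$. By Riemann--Roch and \eqref{degrees},
$$h^0(L-\Lambda)=g-1-\deg(\Sigma+\Lambda)+h^0(\Sigma+\Lambda)\geq g-1-2r-n .$$
So $g\leq2r+2n+3$. As $2n<r$ by Lemma \ref{dense}, this contradicts \eqref{hyp}.
\end{proof}

\subsection{The moving part of $\Sigma$}

By Proposition \ref{key} and (B), if a function in $H^0(\Sigma)$ has order $-l$ at a point $P$ of $\Sigma$, then
\begin{equation}\label{alternative}
l<2s,\qquad\text{or}\qquad t=1\ \text{ and }\ l=2\alpha .
\end{equation}

\begin{PROP}\label{moving}
We have $e=3$, $h=\gamma\geq1$ and $\Lambda\leq2S$.
\end{PROP}

\begin{proof}
Call $P$ \emph{resonant} if $\Lambda_P>2s$. At such a point \eqref{alternative} gives $t=1$ and $\Lambda_P=2\alpha$, so $\beta$ has a simple pole. Since $\Lambda_P\leq m+s$, we have $1\leq s<\alpha<m$. By (A), if $w\in H^0(L)$ and $\varphi$ has order $i<\alpha$, then $k_w$ has a pole of order $m+1-i$ at $P$.

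We first show that $\deg\Lambda\leq4n$. If not, \eqref{degrees} gives $2n<r$ and $\deg\Sigma<2r$. Let
$$G=\sum_{P\ \mathrm{resonant}}(\lceil\alpha\rceil-s)P .$$
Then $2G\leq\Lambda\leq2S+2G$, and in particular $\deg(\Sigma+G)<3r$. By the previous paragraph, the kernel of the map $H^0(L)\to H^0(D)/\Co$, $w\mapsto k_w$, is contained in $H^0(L-G)$. Lemma \ref{L} gives
$$n_0\geq h^0(L)-h^0(L-G)\geq\tfrac12\deg G .$$
Together with \eqref{S} this yields $\deg\Lambda\leq4(n-n_0)+4n_0=4n$, a contradiction.

By Lemma \ref{dense} we now have $e=3$, $h=\gamma\geq1$ and $\deg\bar\Lambda=n+h\geq4h$. So $\bar\Lambda$ is very ample. It remains to exclude resonant points. Let $P$ be one, and write $\Lambda_P=e_Pj$. By very ampleness, some function in $H^0(\Sigma)$ has order $-e_P(j-1)$ at $P$. So \eqref{alternative} gives
$$e_P(j-1)<2s<e_Pj .$$
Thus $e_P$ does not divide $2s$, which means that $e_P=3$ and $3\nmid s$. The orders at $P$ of the functions in $H^0(\Sigma)$ are then multiples of $3$. But a pole of order $m+1$ occurs, by Lemma \ref{poles}(1). A pole of order $m+1-s$ occurs too, as we see by taking $w\in H^0(L)$ with $\varphi$ of order $s$. This is impossible.
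\end{proof}

We can now prove the main result.

\begin{TEO}\label{main}
Let $X$ be a curve of genus $g$, and let $\xi\in H^1(T)$ be a non zero vector of rank $r<g/3-3$. Assume that $X$ has gonality at least $5$ and is not a double cover of a curve of genus at most $r/2+1$. Then
$$H(\xi)<\tilde H(\xi).$$
\end{TEO}

\begin{proof}
The hypotheses are those of \eqref{hyp}. If the inequality fails, $\xi$ is asymptotic by \eqref{gauss}, and the results above apply. We shall contradict \eqref{S}.

Let $\bar D$ be the largest divisor on $B$ with $0\leq\bar D\leq\bar\Lambda$ and $\pi^*\bar D\leq D$. Fix a point $b$ of $\bar\Lambda$ and put
$$j=\bar\Lambda_b,\qquad j_0=\bar D_b,\qquad\delta=j-j_0,\qquad\sigma=\sum_{\pi(P)=b}S_P .$$
We claim that $\sigma\geq2\delta$, with strict inequality if $j_0>0$.

By Proposition \ref{moving}, $S_P\geq e_Pj/2$ for all $P$ over $b$, so $\sigma\geq\lceil3j/2\rceil$. This proves the claim if $\delta\leq1$, and also if $\delta=2$ and $j_0>0$. Let $\delta\geq2$. By maximality of $\bar D$, some $P$ over $b$ has $D_P\leq e_P(j_0+1)-1$. For this point $S_P\geq\Lambda_P-D_P\geq e_P(\delta-1)+1$. Hence
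$$\sigma\geq e_P(\delta-1)+1+\frac{(3-e_P)j}2=2\delta+\frac{(e_P-1)(\delta-2)+(3-e_P)j_0}2 ,$$
which settles the remaining cases.

Summing over $b$, and using $n_0\geq\dim|\bar D|\geq\deg\bar D-h$, we get
$$\deg S\geq2(n+h-\deg\bar D)\geq2(n-n_0).$$
The first inequality is strict if $\bar D\neq0$. The second is strict if $\bar D=0$, because $h\geq1$. This contradicts \eqref{S}.
\end{proof}

\begin{COR}
On any non hyperelliptic curve $X$ of genus $g\geq4$, every asymptotic vector has rank at least $\min\big(g/3-3,\ 2\gon(X)-8\big)$.
\end{COR}

\begin{proof}
A curve of genus $h$ has gonality at most $(h+3)/2$. So an $r$-exceptional curve has gonality at most $r/2+4$.
\end{proof}

\section{Cyclic covers}

We now show that the hypotheses of Theorem \ref{main} are needed. Given a point $P$ with a local coordinate $z$ centred at it, we write $\omega=f\,dz$, and we normalize the Schiffer variation by $\xi_P(\Psi)=(\Psi/dz^2)(P)$. Fewer than $2g-2$ Schiffer variations at distinct points are linearly independent.

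Let $\eta_P$ be the meromorphic form which is holomorphic outside $P$, has principal part $-z^{-2}dz$, and has class in $H^{0,1}(X)$. By \cite{cpt} and \cite[\S3]{cf} there is a constant $\kappa$ such that, for $Q=\sum a_{il}\omega_i\otimes\omega_l\in I_2$ and $P'\neq P$,
\begin{equation}\label{schiffer}
\begin{aligned}
\rho(Q)(\xi_P,\xi_{P'})&=\kappa\,\eta_P(P')\sum a_{il}f_i(P)f_l(P'),\\
\rho(Q)(\xi_P,\xi_P)&=\frac\kappa2\sum a_{il}f_i'(P)f_l'(P).
\end{aligned}
\end{equation}

\begin{LEM}\label{fixed}
Suppose that an automorphism $\phi$ of $X$ fixes distinct points $P_j$ and multiplies the chosen coordinates at all of them by the same number $\zeta$, with $\zeta^2\neq1$. Let $\xi=\sum\lambda_j\xi_{P_j}\neq0$. If
$$\sum_j\lambda_j^2f'(P_j)\tilde f'(P_j)=0$$
for all $\omega=f\,dz$ and $\tilde\omega=\tilde f\,dz$ in $H^0(K)$, then $\xi$ is asymptotic.
\end{LEM}

\begin{proof}
The characterization of $\eta_{P_j}$ gives $\phi^*\eta_{P_j}=\zeta^{-1}\eta_{P_j}$. Evaluating at $P_i$, $i\neq j$, we get $\zeta\,\eta_{P_j}(P_i)=\zeta^{-1}\eta_{P_j}(P_i)$. So $\eta_{P_j}(P_i)=0$, and the lemma follows from \eqref{schiffer}.
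\end{proof}

We shall also use the Castelnuovo--Severi inequality \cite{acc}. If two maps of degrees $d_1,d_2$ from $X$ to curves of genera $h_1,h_2$ do not factor through a common map of degree greater than one, then
\begin{equation}\label{cs}
g\leq d_1h_1+d_2h_2+(d_1-1)(d_2-1).
\end{equation}

\begin{TEO}\label{triple}
Let $B$ be a curve of genus $h\geq1$, and let $g\geq27h+11$. There is a cyclic triple cover $X\to B$ of genus $g$ with an asymptotic vector of rank
$$r\leq\frac{g+4}3+h .$$
If $g\equiv1\pmod3$, one can take $r\leq(g-1)/3+h$. The curve $X$ has gonality $3\gon(B)$ and is not $r$-exceptional.
\end{TEO}

\begin{proof}
Write $g=3n+3h-2+2\epsilon$ with $\epsilon\in\{0,1,2\}$, so that $n\geq8h+3$. Fix distinct points $o,o',o''$ of $B$, and define divisors $\Pi,\Pi'$ by
$$
\begin{array}{c|c|c}
\epsilon&\Pi&\Pi'\\ \hline
0&3n\,o&(n+1)o\\
1&(3n+1)o&(n+2)o\\
2&(3n+1)o+o'&(n+2)o+2o'
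\end{array}
$$
A point of multiplicity $N$ in $\Pi$ has multiplicity $\lceil N/3\rceil+1$ in $\Pi'$. Put $a=\deg\Pi'$.

The divisor $K_B+\Pi'-(a-2)o''$ has degree $2h$, so it is base point free. Hence there is a meromorphic $1$-form $\psi$ on $B$ with polar divisor $\Pi'$, whose zero divisor $\Delta$ has degree $a+2h-2$ and at most $2h+1$ distinct points. We have
$$\deg(\Pi-2\Delta-\Delta_{\rm red})\geq n-6h-3\geq2h .$$
So there is a function with polar divisor $\Pi$ which vanishes on $2\Delta+\Delta_{\rm red}$. Adding a general constant, we obtain a function $q$ with simple zeros $b_1,\dots,b_{3n+\epsilon}$ outside $\Delta$, such that $dq$ vanishes on $2\Delta$.

Let $X$ be the smooth curve $x^3=q$. It is totally ramified over $3n+2\epsilon$ points and unramified elsewhere, so it has genus $g$. At the point $P_j$ over $b_j$ we use the coordinate $x$, which a generator of the Galois group multiplies by a primitive cube root of unity independent of $j$.

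Decompose $\omega\in H^0(K)$ into eigenvectors, $\omega=\omega_0+\omega_1/x+\omega_2/x^2$. Each $\omega_i$ is a form on $B$, holomorphic outside $\Pi$, with a pole of order at most $\lceil iN/3\rceil$ at a point of multiplicity $N$ in $\Pi$. Since $dq=3x^2dx$, writing $\omega=f\,dx$ we have
$$f(P_j)=3\frac{\omega_2}{dq}(b_j),\qquad f'(P_j)=3\frac{\omega_1}{dq}(b_j).$$
Put $\lambda_j=(dq/\psi)(b_j)\neq0$ and $\xi=\sum\lambda_j\xi_{P_j}$. Then $\xi\neq0$, and
$$\sum_j\lambda_j^2f'(P_j)\tilde f'(P_j)=9\sum_j\Res_{b_j}\frac{\omega_1\tilde\omega_1}{\psi^2}\,\frac{dq}q .$$
The form on the right has no poles other than the $b_j$. Indeed $dq$ vanishes on $2\Delta$, and $\omega_1\tilde\omega_1/\psi^2$ vanishes at the poles of $q$. So the sum is zero, and $\xi$ is asymptotic by Lemma \ref{fixed}.

Next we have
$$\xi(\omega\tilde\omega)=\sum_j\lambda_jf(P_j)\tilde f(P_j)=9\sum_j\Res_{b_j}\frac{\omega_2\tilde\omega_2}{q\,\psi}.$$
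At a point of multiplicity $N$ in $\Pi$ we have $N\equiv0$ or $1\pmod 3$, so the last form has order at least $N+\lceil N/3\rceil+1-2\lceil2N/3\rceil=1$ there. By the residue theorem, $\omega$ is in the kernel of $\xi$ as soon as $\omega_2$ vanishes on $\Delta$. Thus $r\leq\deg\Delta$, and for $\epsilon=0,1,2$ this degree equals $(g-1)/3+h$, $g/3+h$, $(g+4)/3+h$ respectively.

By \eqref{cs}, a map $X\to\proj^1$ which does not factor through $B$ has degree at least $(g-3h+2)/2>3(h+1)\geq3\gon(B)$. So $\gon(X)=3\gon(B)\geq6$. Again by \eqref{cs}, a quotient of $X$ by an involution has genus at least $(g-3h-2)/2>r/2+1$.
\end{proof}

\begin{COR}
For $g\geq38$, let $r(g)$ be the least $r$ such that some curve of genus $g$ which is not $r$-exceptional has an asymptotic vector of rank $r$. Then
$$\frac g3-3\leq r(g)\leq\frac g3+\frac73 .$$
Moreover, asymptotic vectors exist on curves of arbitrarily large Clifford index.
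\end{COR}

\begin{proof}
The bounds follow from Theorem \ref{main} and from Theorem \ref{triple} with $h=1$. For the last assertion take $B$ of large gonality, and use the inequality $\Cliff(X)\geq\gon(X)-3$ of \cite{cm}.
\end{proof}

We turn to the exceptional curves. Asymptotic vectors of bounded rank are known on trigonal curves \cite{cf} and on bielliptic curves \cite{cfp}. The following examples show that other tetragonal curves must be excluded too, and that the bound $r/2+1$ is attained.

\begin{PROP}\label{exceptions}
There are curves of arbitrarily large genus of each of the following kinds.
\begin{enumerate}
\item Curves of gonality $4$, which are not double covers of curves of genus at most $2$, with an asymptotic vector of rank $2$.
\item For any given $h\geq4$, curves of gonality at least $6$, which are not double covers of curves of genus less than $h$, with an asymptotic vector of rank $2h-2$.
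\end{enumerate}
\end{PROP}

\begin{proof}
(1) Take a cover $q:X_0\to\proj^1$ of degree $4$ and large genus, with monodromy group $\mathfrak S_4$, such that $q$ has two double zeros. Let $X$ be the smooth curve $x^3=q$. The function $x$ on $X$ has degree $4$ and two double zeros $P_1,P_2$. Its monodromy group is still $\mathfrak S_4$, since this group has no quotient of order $3$. So $x$ has no non trivial factorization. By \eqref{cs}, $X$ has gonality $4$ and is not a double cover of a curve of genus at most $2$.

Choose coordinates at $P_1,P_2$ with $x=z^2$, and let $\zeta$ be a primitive cube root of unity. The automorphism $x\mapsto\zeta^2x$ has order $3$, so it multiplies both coordinates by $\zeta$. The residue theorem for $\omega/x$ gives $f'(P_1)+f'(P_2)=0$ for every $\omega\in H^0(K)$. By Lemma \ref{fixed}, the vector $\xi_{P_1}+i\xi_{P_2}$, which has rank $2$, is asymptotic.

(2) On an elliptic curve choose distinct points $b_1,\dots,b_{2h-2},b'_1,\dots,b'_N$, with $N$ large and $N\equiv h-1\pmod2$. There is a function $q$ with divisor $\sum b_j+2\sum b'_j-4R$, for some $R$ disjoint from these points. Let $X$ be the smooth curve $x^4=q$, and let $B$ be its quotient $y^2=q$, where $y=x^2$. Then $B$ has genus $h$, and it is not hyperelliptic by \eqref{cs}. For $N$ large, \eqref{cs} also shows that $\gon(X)=2\gon(B)\geq6$ and that $X$ is not a double cover of a curve of genus less than $h$.

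Let $P_j\in X$ and $\bar P_j\in B$ be the points over $b_j$, and use the coordinate $x$ at $P_j$. A non zero holomorphic form on the elliptic curve pulls back to a form $\psi$ on $B$ with divisor $\sum\bar P_j$. Choose $\lambda_j$ with $\lambda_j^2=\Res_{\bar P_j}\big((dy)^2/\psi\big)\neq0$. If $\omega^+\in H^0(K_B)$ is the invariant part of $\omega=f\,dx$, then $f'(P_j)=2(\omega^+/dy)(\bar P_j)$. Hence
$$\sum_j\lambda_j^2f'(P_j)\tilde f'(P_j)=4\sum_j\Res_{\bar P_j}\frac{\omega^+\tilde\omega^+}{\psi}=0 .$$
By Lemma \ref{fixed}, applied with $\zeta=i$, the vector $\sum\lambda_j\xi_{P_j}$ is asymptotic. Its rank $r$ is at most $2h-2$. For $N$ large, Theorem \ref{main} gives $h\leq r/2+1$, so $r=2h-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acc} R.~D.~M. Accola, \emph{Topics in the theory of Riemann surfaces}, Lecture Notes in Math. 1595, Springer, 1994.

\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267, Springer, 1985.

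\bibitem{ch} J. Chen, \emph{On the Coleman--Oort conjecture}, arXiv:2612.29287.

\bibitem{cf} E. Colombo, P. Frediani, \emph{Siegel metric and curvature of the moduli space of curves}, Trans. Amer. Math. Soc. 362 (2010), 1231--1246.

\bibitem{cfg} E. Colombo, P. Frediani, A. Ghigi, \emph{On totally geodesic submanifolds in the Jacobian locus}, Internat. J. Math. 26 (2015), 1550005.

\bibitem{cfp} E. Colombo, P. Frediani, G.~P. Pirola, \emph{Asymptotic directions in the moduli space of curves}, arXiv:2405.08641.

\bibitem{cpt} E. Colombo, G.~P. Pirola, A. Tortora, \emph{Hodge-Gaussian maps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 125--146.

\bibitem{cm} M. Coppens, G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. 78 (1991), 193--212.

\bibitem{f} P. Frediani, \emph{Second fundamental form and higher Gaussian maps}, arXiv:2208.14794.

\bibitem{fp} P. Frediani, G.~P. Pirola, \emph{On the geometry of the second fundamental form of the Torelli map}, arXiv:1907.11407.

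\bibitem{gl} M. Green, R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986), 73--90.

\bibitem{la} A. Lacopo, \emph{Gaussian maps on trigonal curves}, arXiv:2601.16183.

\end{thebibliography}

\end{document}
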